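\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.50cm,right=2.50cm,top=2.00cm,bottom=2.00cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\pr}{\operatorname{pr}}

\title{\vspace{-1em}Derived Schur Polynomials, Degeneracy Loci,\\ Schur Log-Concavity}
\author{Claude}
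\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The derived Schur polynomials are the coefficients of $s_\lambda(x_1+t,\ldots,x_n+t)$ as a polynomial in $t$. Ross and Wu conjectured that they form a Schur log-concave sequence. We prove this conjecture as a special case of a Schubert log-concavity theorem for double Schubert polynomials. The proof adapts the symmetry argument that Speyer and Le--Nguyen use for skeps, with the Khovanskii--Teissier inequality in the role of $L$-convexity. We deduce that the homogeneous components of the stable Grothendieck function $G_\lambda$, and of its dual, are Schur log-concave. We end with a version for flag varieties of every Lie type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Derived Schur log-concavity}

Fix $n\geq 1$ and write $x=(x_1,\ldots,x_n)$. For a polynomial $f(x)$, the \textit{derived polynomials} $f^{(i)}$ are given by
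\[ f(x_1+t,\ldots,x_n+t)=\sum_{i\geq 0}f^{(i)}(x)\,t^i. \]
The derived Schur polynomials $s_\lambda^{(i)}$ express the Schur classes of a vector bundle after a twist by a line bundle. They are Schur positive, and they are central to Ross--Toma's work on Hodge--Riemann relations \cite{RT1,RT2}. Ross--Toma showed that the sequence of numbers $s_\lambda^{(i)}(x)$ is log-concave at each point $x\in\RR_{\geq0}^n$. Ross--Wu proposed that this comes from Schur positivity.

\begin{conjecture}[\cite{RW}]\label{conj:RW}
For every partition $\lambda$ and every $i\geq1$, the polynomial $\big(s_\lambda^{(i)}\big)^2-s_\lambda^{(i-1)}s_\lambda^{(i+1)}$ is Schur positive.
\end{conjecture}

They proved the case $i=1$ for rectangles, for hooks, and for the shapes $(k,k,1)$ and $(3,2^{k-1})$. We know of no further cases in the literature.

Schur log-concavity with respect to the \textit{shape} is now well understood. After the work of Lam--Postnikov--Pylyavskyy \cite{LPP}, Speyer \cite{Spe} proved their conjecture using skeps, and Le--Nguyen \cite{LN} extended it to skew shapes using skew skeps. These theorems compare two products whose shapes have the same sum. Conjecture \ref{conj:RW} fixes only the total \textit{degree}, and it cannot be checked one sum of shapes at a time.

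\begin{example}\label{ex:21}
Let $n=3$ and $\lambda=(2,1)$, so that $s_\lambda=\prod_{p<q}(x_p+x_q)$. Then $s_\lambda^{(1)}=2s_2+4s_{11}$ and $s_\lambda^{(2)}=8s_1$. We have
\begin{align*}
\big(s_\lambda^{(1)}\big)^2&=4s_2s_2+16s_2s_{11}+16s_{11}s_{11}=4s_4+20s_{31}+20s_{22}+32s_{211},\\
s_\lambda^{(0)}s_\lambda^{(2)}&=8s_{21}s_1=8s_{31}+8s_{22}+8s_{211}.
\end{align*}
The shapes in $s_{21}s_1$ add up to $(3,1)$. The only product in the first line with this sum is $s_2s_{11}$, and it does not contain $s_{22}$.
\end{example}

Call a sequence $(f_i)_{i\geq0}$ \textit{strongly Schur log-concave} if $f_if_j-f_{i-1}f_{j+1}$ is Schur positive whenever $1\leq i\leq j$. The same phrase will be used for other bases. Our first result contains Conjecture \ref{conj:RW}.

\begin{thm}\label{thm:derived}
Let $f(x)$ be a Schur polynomial, a skew Schur polynomial, a Stanley symmetric polynomial, or a product of such polynomials. Then $(f^{(i)})_{i\geq0}$ is strongly Schur log-concave.
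\end{thm}

The plan of the proof is taken from \cite{Spe} and \cite[Section 3]{LN}. There, one freezes the half of a skep that does not change when the two factors are exchanged. The remaining count is log-concave in the way the boundary is shared between the factors. It is also symmetric, so a square root turns log-concavity into a comparison of two products. Here we freeze a Schubert variety, and we let two copies of a projective space record how the degree is shared. Log-concavity then comes from the Hodge index theorem, and the symmetry exchanges the two copies.

For a straight Schur polynomial, the log-concavity that we need is Ross--Toma's Khovanskii--Teissier inequality for products of two derived Schur classes \cite{RT2}. In that case, our contribution is to combine it with the symmetry step. We prove the log-concavity from scratch and in greater generality, using the cone construction of Fulton--Lazarsfeld \cite{FL}. Related uses of irreducible varieties to obtain numerical log-concavity appear in \cite{Huh,HMMS}. Doubling arguments with Lorentzian polynomials have also been used for monomial positivity, in work on Dowling's conjecture for independent sets of matroids.

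\subsection{Schubert log-concavity}

Let $\Sch_w(x_1,\ldots,x_m;y_1,\ldots,y_m)$ be the double Schubert polynomial of $w\in S_m$, normalized by $\Sch_{w_0}=\prod_{p+q\leq m}(x_p-y_q)$.

\begin{definition}\label{def:twisted}
A \textit{twisted Schubert polynomial} is a polynomial in $(x,t)$ of the form
\[ \Sch_w(x_1+ct,\ldots,x_n+ct,\,b_{n+1}t,\ldots,b_mt\,;\,-a_1t,\ldots,-a_mt), \]
where $m\geq n$, $w\in S_m$, and $a_q,b_p,c$ are nonnegative real numbers.
\end{definition}

\begin{thm}\label{thm:main}
Let $f=\sum_i f_i(x)t^i$ be a product of twisted Schubert polynomials. Then $(f_i)_{i\geq0}$ is strongly Schubert log-concave. If $f$ is symmetric in $x$, then $(f_i)_{i\geq 0}$ is strongly Schur log-concave.
\end{thm}

Theorem \ref{thm:main} implies Theorem \ref{thm:derived}. It also gives the analogue of Conjecture \ref{conj:RW} for the derived Schubert polynomials $\Sch_w^{(i)}$.

\subsection{Grothendieck functions}

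Let $G_\lambda^{[k]}$ be the generating function of set-valued tableaux of shape $\lambda$ with $|\lambda|+k$ entries. The stable Grothendieck function is $G_\lambda=\sum_k(-1)^kG_\lambda^{[k]}$, see \cite{Buch}. Let $g_\lambda^{[k]}$ be the component of degree $|\lambda|-k$ of the dual stable Grothendieck function $g_\lambda$ of \cite{LP}. Chan--Chen--Pak--Soskin \cite{CCPS} proved inequalities for $G_\lambda$ as the shape varies. We keep the shape and vary the degree.

\begin{thm}\label{thm:groth}
For every partition $\lambda$, both $(G_\lambda^{[k]})_{k\geq0}$ and $(g_\lambda^{[k]})_{k\geq0}$ are strongly Schur log-concave.
\end{thm}

\subsection{Skewing operators}

The sequence $(s_{\lambda/(i)})_{i\geq0}$ is Schur log-concave by \cite{LPP}. It lists the coefficients of $s_\lambda(x,t)$, where $t$ is one extra variable. The next result allows any number of extra variables. Let $p_1^\perp$ be the adjoint of multiplication by $p_1$.

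\begin{thm}\label{thm:skewing}
Let $f$ be a skew Schur function or a Stanley symmetric function.
\begin{enumerate}[(a)]
\item For $b_1,\ldots,b_r\geq0$, the coefficients of $f(x,b_1t,\ldots,b_rt)$ in $t$ form a strongly Schur log-concave sequence.
\item The sequence $\big((p_1^\perp)^if/i!\big)_{i\geq0}$ is strongly Schur log-concave.
\end{enumerate}
\end{thm}

\subsection{Other Lie types}

By a \textit{flag variety} we mean $G/P$, with $G$ a connected complex reductive group and $P$ a parabolic subgroup. Let $h$ be the hyperplane class of $\PP^N$.

\begin{thm}\label{thm:GP}
Let $Y$ and $M$ be flag varieties, let $\phi:Y\times\PP^N\to M$ be a morphism, and let $Z\subseteq M$ be an irreducible subvariety. Write $\phi^*[Z]=\sum_{i=0}^N\gamma_ih^i$ with $\gamma_i\in H^*(Y)$. Then for $1\leq i\leq j\leq N-1$, the class $\gamma_i\gamma_j-\gamma_{i-1}\gamma_{j+1}$ is a nonnegative combination of Schubert classes.
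\end{thm}

When $\phi$ is the identity, Theorem \ref{thm:GP} constrains the class of every irreducible subvariety of $Y\times\PP^N$. If in addition $Y$ is a projective space, it reduces to the classical log-concavity of bidegrees, see \cite{Huh}. In Section \ref{sec:types}, we apply it to Schur $Q$-functions.

\section{Admissible classes}

Throughout, varieties are complex and irreducible. Cohomology has real coefficients, and we identify it with homology on smooth projective varieties.

\subsection{The Khovanskii--Teissier inequality}

\begin{thm}[{\cite[Section 1.6.A]{Laz}}]\label{thm:KT}
Let $V$ be a projective variety of dimension $e+r$, and let $\alpha,\beta,D_1,\ldots,D_r$ be nef real divisor classes on $V$. Then the numbers
\[ u_p=\int_V\alpha^p\beta^{e-p}D_1\cdots D_r,\qquad 0\leq p\leq e, \]
are nonnegative and satisfy $u_p^2\geq u_{p-1}u_{p+1}$ for $1\leq p\leq e-1$.
\end{thm}

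\begin{cor}\label{cor:KT}
In Theorem \ref{thm:KT}, we have $u_pu_q\geq u_{p-1}u_{q+1}$ for $1\leq p\leq q\leq e-1$.
\end{cor}

\begin{proof}
If all the divisors are ample, then every $u_p$ is positive, and the ratios $u_p/u_{p-1}$ weakly decrease. This gives the claim. In general, add $\epsilon$ times an ample class to each divisor and let $\epsilon\to0$.
\end{proof}

\subsection{Products and pullbacks}

We need classes that can be inserted in the integrals of Theorem \ref{thm:KT} without harming the inequality.

\begin{definition}\label{def:adm}
Let $X$ be a smooth projective variety. A class $\theta\in H^{2d}(X)$ is \textit{admissible} if the following holds for every smooth projective variety $V$ and every morphism $\pi:V\to X$. Either $\pi^*\theta=0$, or there are a smooth projective variety $V'$, a morphism $\rho:V'\to V$, nef divisor classes $D_1,\ldots,D_r$ on $V'$ and a constant $C>0$ such that
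\begin{equation}\label{eq:adm}
\pi^*\theta=C\,\rho_*(D_1\cdots D_r).
\end{equation}
\end{definition}

In the second case, $\dim V'-r=\dim V-d$. Resolving singularities and using the projection formula, we see that it is enough to find a possibly singular $V'$. Sums of admissible classes need not be admissible, see Remark \ref{rem:sum}.

\begin{lemma}\label{lem:closure}
Pullbacks and products of admissible classes are admissible.
\end{lemma}

\begin{proof}
The statement on pullbacks is immediate. Let $\theta,\theta'$ be admissible on $X$, and let $\pi:V\to X$ satisfy $\pi^*(\theta\theta')\neq0$. Write $\pi^*\theta$ as in \eqref{eq:adm}. By the projection formula,
\[ \pi^*(\theta\theta')=C\,\rho_*\big(D_1\cdots D_r\cdot(\pi\rho)^*\theta'\big). \]
Hence $(\pi\rho)^*\theta'$ is nonzero, and it equals $C'\rho'_*(D_1'\cdots D_s')$ for some $\rho':V''\to V'$ and nef classes $D'_k$. Then
\[ \pi^*(\theta\theta')=CC'(\rho\rho')_*\big(\rho'^*D_1\cdots\rho'^*D_r\cdot D_1'\cdots D_s'\big), \]
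and pullbacks of nef classes are nef.
\end{proof}

\subsection{Degeneracy loci}

Consider vector bundles
\begin{equation}\label{eq:flags}
F_1\subset F_2\subset\cdots\subset F_m=F,\qquad E=E_m\twoheadrightarrow E_{m-1}\twoheadrightarrow\cdots\twoheadrightarrow E_1
\end{equation}
on a smooth variety, where subscripts are ranks and $F_0=E_0=0$. Put $\xi_p=c_1(\ker(E_p\to E_{p-1}))$ and $\eta_q=c_1(F_q/F_{q-1})$. For $w\in S_m$ and a map $F\to E$, let $\Omega_w$ be the locus where
\[ \operatorname{rank}(F_q\to E_p)\leq\#\{k\leq p: w(k)\leq q\}\qquad\text{for all }p,q. \]

\begin{thm}[\cite{Ful}]\label{thm:fulton}
\begin{enumerate}[(a)]
\item In the space of $m\times m$ matrices, these rank conditions define an irreducible subvariety $\overline X_w$ of codimension $\ell(w)$.
\item If $\Omega_w$ has pure codimension $\ell(w)$, then $[\Omega_w]=\Sch_w(\xi;\eta)$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:degeneracy}
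Suppose that the bundles \eqref{eq:flags} live on a smooth projective variety $X$, and that $\Hom(F,E)$ is globally generated. Then $\Sch_w(\xi;\eta)$ is admissible.
\end{lemma}

\begin{proof}
Let $\pi:V\to X$ be given, and pull all bundles back to $V$. Choose a vector space $W$ with $\dim W>m^2$ and a surjection $W\otimes\OO_V\to\Hom(F,E)$. Let $\widehat\Omega\subseteq V\times W$ be the set of pairs at which the corresponding linear map satisfies the rank conditions for $w$. Over a small Zariski open set $U\subseteq V$, we may trivialize both flags and split the surjection. This gives
\[ \widehat\Omega|_U\cong U\times\overline X_w\times\CC^{\dim W-m^2}. \]
So $\widehat\Omega$ is irreducible of codimension $\ell(w)$. It is stable under scaling of $W$, and it is not contained in $V\times\{0\}$. Its projectivization $V'\subseteq V\times\PP(W)$ is therefore irreducible of codimension $\ell(w)$.

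Let $\zeta$ be the hyperplane class of the space of lines $\PP(W)$, and let $r=\dim\PP(W)$. The variety $V'$ is the support of the locus $\Omega_w$ of the tautological map $F\to E\otimes\OO(1)$. By Theorem \ref{thm:fulton}, there is $C>0$ with
\[ C\,[V']=\Sch_w(\xi_1+\zeta,\ldots,\xi_m+\zeta;\eta). \]
Multiply by $\zeta^r$ and push forward to $V$. Since $\zeta^{r+1}=0$, we get $\Sch_w(\xi;\eta)=C\rho_*(\zeta^r)$, where $\rho:V'\to V$ is the projection. The class $\zeta$ is nef, so this has the form \eqref{eq:adm}.
\end{proof}

\section{Schubert log-concavity}

\subsection{Two copies}

The following theorem is our substitute for the argument with skew skeps. The subvariety $X$ takes the place of the frozen half $g^+$ in \cite{Spe,LN}.

\begin{thm}\label{thm:two}
Let $Y$ be a smooth projective variety, and let $\theta=\sum_{k=0}^N\gamma_kh^k$ be an admissible class on $Y\times\PP^N$, with $\gamma_k\in H^{2(d-k)}(Y)$. Let $1\leq i\leq j\leq N-1$. Then for every subvariety $X\subseteq Y$ of dimension $2d-i-j$,
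\[ \int_X\gamma_i\gamma_j\;\geq\;\int_X\gamma_{i-1}\gamma_{j+1}\;\geq\;0. \]
\end{thm}

\begin{proof}
For $i-1\leq k\leq j+1$, put
\[ A_k=\int_X\gamma_k\,\gamma_{i+j-k}. \]
In this range, both $k$ and $i+j-k$ lie between $0$ and $N$.

\textbf{Log-concavity:} Let $\widetilde X\to X$ be a resolution, and let $V=\widetilde X\times\PP^N\times\PP^N$, with hyperplane classes $h_1$ and $h_2$. There are two natural maps $V\to Y\times\PP^N$, one for each copy of $\PP^N$. By Lemma \ref{lem:closure}, the product of the two pullbacks of $\theta$,
\[ \Theta=\Big(\sum_k\gamma_kh_1^k\Big)\Big(\sum_l\gamma_lh_2^l\Big), \]
is admissible on $V$. Its dimension is $e=\dim V-2d=2N-i-j$. Set
\[ u_p=\int_V\Theta\,h_1^p\,h_2^{e-p},\qquad 0\leq p\leq e. \]
Only one term of $\Theta$ contributes to each of these integrals, and we find $u_{N-k}=A_k$.

If $\Theta=0$, then every $A_k$ vanishes and we are done. Otherwise, Definition \ref{def:adm} for the identity map gives $\Theta=C\rho_*(D_1\cdots D_r)$. Thus
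\[ u_p=C\int_{V'}(\rho^*h_1)^p(\rho^*h_2)^{e-p}D_1\cdots D_r, \]
and all the divisors here are nef. In particular $A_k\geq0$. We may apply Corollary \ref{cor:KT} with $p=N-j$ and $q=N-i$, because $1\leq N-j\leq N-i\leq e-1$. It gives
\begin{equation}\label{eq:square}
A_jA_i\geq A_{j+1}A_{i-1}.
\end{equation}

\textbf{Symmetry:} Exchanging the two copies of $\PP^N$ fixes $\Theta$, so $A_k=A_{i+j-k}$. Hence $A_j=A_i$ and $A_{j+1}=A_{i-1}$, and \eqref{eq:square} reads $A_i^2\geq A_{i-1}^2$. Both numbers are nonnegative, so $A_i\geq A_{i-1}$.
\end{proof}

\begin{example}
In Example \ref{ex:21}, take $i=j=1$ and let $X$ be the Schubert variety dual to $s_\kappa$. For $\kappa=(4),(3,1),(2,2),(2,1,1)$, the triples $(A_0,A_1,A_2)$ are
\[ (0,4,0),\qquad(8,20,8),\qquad(8,20,8),\qquad(8,32,8). \]
Each is symmetric and log-concave.
\end{example}

\subsection{Log-concavity of twisted Schubert polynomials}

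We recall some standard facts, see \cite{Mac,Ful}. The Schubert polynomials $\Sch_v(x)=\Sch_v(x;0)$, where $v$ has no descent after position $n$, form a basis of $\RR[x_1,\ldots,x_n]$. The Schur polynomials in $x$ belong to this basis. For $K>n$, let $Y_K$ be the variety of flags of quotients
\[ \CC^K\twoheadrightarrow Q_n\twoheadrightarrow\cdots\twoheadrightarrow Q_1. \]
Send $x_p$ to $c_1(\ker(Q_p\to Q_{p-1}))\in H^2(Y_K)$. Then the basis elements $\Sch_v$ with $v\in S_K$ become the Schubert classes of $Y_K$. For each such $v$, there is a Schubert variety $X_v$ of dimension $\ell(v)$ with
\begin{equation}\label{eq:dual}
\int_{X_v}\Sch_{v'}=\delta_{v,v'}
\end{equation}
for all basis elements with $v'\in S_K$ and $\ell(v')=\ell(v)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial $f$ is homogeneous in $(x,t)$, say of degree $d$. Let $1\leq i\leq j$. We may assume $j\leq d$, since both products vanish otherwise.

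The Schubert coefficients of $f_if_j-f_{i-1}f_{j+1}$ depend continuously on the parameters $a_q,b_p,c$ of the factors of $f$. So we may assume that these are rational. Replacing $t$ by a positive multiple of $t$ rescales the difference by a positive number. So we may assume that they are integers.

Take $N>d$. Take $K$ so large that every basis element $\Sch_v$ of degree $2d-i-j$ has $v\in S_K$. Consider one factor of $f$, written as in Definition \ref{def:twisted}. On $Y_K\times\PP^N$, define
\[ E_p=\begin{cases}Q_p\otimes\OO(c)&p\leq n,\\ (Q_n\otimes\OO(c))\oplus\OO(b_{n+1})\oplus\cdots\oplus\OO(b_p)&p>n,\end{cases}\qquad F_q=\OO(-a_1)\oplus\cdots\oplus\OO(-a_q), \]
with the evident surjections and inclusions. Then $\xi_p=x_p+ch$ for $p\leq n$, $\xi_p=b_ph$ for $p>n$, and $\eta_q=-a_qh$. The bundle $\Hom(F,E)$ is a direct sum of copies of $Q_n\otimes\OO(k)$ and $\OO(k)$ for various $k\geq0$, so it is globally generated. By Lemma \ref{lem:degeneracy}, our factor becomes an admissible class when we set $t=h$. By Lemma \ref{lem:closure}, so does $f$.

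Now apply Theorem \ref{thm:two} to $\theta=f(x,h)$ and $X=X_v$, where $\ell(v)=2d-i-j$. By \eqref{eq:dual}, the coefficient of $\Sch_v$ in $f_if_j-f_{i-1}f_{j+1}$ is nonnegative. For the last assertion, note that the Schubert expansion of a symmetric polynomial is its Schur expansion.
\end{proof}

\section{Applications}

\subsection{Derived polynomials and skewing operators}

We use two results of \cite{BJS}. Every skew Schur function is a Stanley symmetric function $F_w$. Moreover, for any number $s$ of variables and all large $k$,
\begin{equation}\label{eq:stanley}
F_w(z_1,\ldots,z_s)=\Sch_{1^k\times w}(z_1,\ldots,z_s,0,\ldots,0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:derived}]
By \eqref{eq:stanley}, $F_w(x_1+t,\ldots,x_n+t)$ is a twisted Schubert polynomial with $c=1$ and all $a_q,b_p$ equal to $0$. Theorem \ref{thm:main} applies to any product of these.
\end{proof}

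\begin{cor}
Let $\alpha,\beta$ be partitions of the same size, each padded with zeros to length $r$. If $\alpha$ dominates $\beta$, then $\prod_{k=1}^r s_\lambda^{(\beta_k)}-\prod_{k=1}^r s_\lambda^{(\alpha_k)}$ is Schur positive.
\end{cor}

\begin{proof}
One passes from $\alpha$ to $\beta$ by steps that replace two parts $(i-1,j+1)$ with $(i,j)$, where $i\leq j$. At each step, use Theorem \ref{thm:derived} and the Schur positivity of the other factors.
\end{proof}

\begin{remark}\label{rem:sum}
Theorem \ref{thm:derived} does not hold for all Schur positive $f$. Let $n=2$ and $f=s_4+16s_{22}$. Then $f(1+t,t)=1+5t+26t^2+\cdots$, so $(f^{(1)})^2-f^{(0)}f^{(2)}$ takes the value $-1$ at $x=(1,0)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:skewing}]
By \eqref{eq:stanley}, $f(x,b_1t,\ldots,b_rt)$ is a twisted Schubert polynomial for every $n$. This proves (a).

For (b), take $b_1=\cdots=b_r=1/r$. The substitution sends the power sum $p_k$ to $p_k+r^{1-k}t^k$. As $r\to\infty$, it tends to the substitution that sends $p_1$ to $p_1+t$ and fixes the other power sums. Since $p_1^\perp=\partial/\partial p_1$, the coefficient of $t^i$ tends to $(p_1^\perp)^if/i!$. Schur positivity is preserved under limits.
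\end{proof}

\subsection{Grothendieck functions}

For $G_\lambda$, a higher power of $t$ comes with a higher degree in $x$, which is the opposite of what happens in Theorem \ref{thm:main}. We correct this by inverting the variables. Put $\Delta(x)=\prod_{p<q}(x_p-x_q)$. For a partition $\mu$ with at most $n$ parts, the factorial Schur polynomial is
\[ s_\mu(x\,|\,y)=\frac1{\Delta(x)}\det\Big(\prod_{k=1}^{\mu_q+n-q}(x_p+y_k)\Big)_{p,q=1}^n. \]
It equals $\Sch_w(x;-y)$, where $w$ is the Grassmannian permutation of shape $\mu$ with no descent outside position $n$, see \cite{Mac}. Hence $s_\mu(x\,|\,a_1t,a_2t,\ldots)$ is a twisted Schubert polynomial whenever all $a_k\geq0$.

\begin{proof}[Proof of Theorem \ref{thm:groth}]
It suffices to work in $n$ variables, for every $n\geq\ell(\lambda)$.

\textbf{The functions $G_\lambda^{[k]}$:} The bialternant formula \cite{IN} reads
\[ G_\lambda(x;t):=\sum_kG_\lambda^{[k]}(x)t^k=\frac1{\Delta(x)}\det\Big(x_p^{\lambda_q+n-q}(1+tx_p)^{q-1}\Big)_{p,q=1}^n. \]
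Let $L=\lambda_1$ and $\mu_q=L-\lambda_{n+1-q}$. Substitute $x_p\mapsto x_p^{-1}$ and reverse the order of the columns. Since $\Delta(x^{-1})=(-1)^{\binom n2}(x_1\cdots x_n)^{1-n}\Delta(x)$, we obtain
\[ f(x,t):=(x_1\cdots x_n)^L\,G_\lambda(x^{-1};t)=\frac1{\Delta(x)}\det\Big(x_p^{\mu_q}(x_p+t)^{n-q}\Big)_{p,q=1}^n. \]
The numbers $m_q=\mu_q+n-q$ strictly decrease, and $m_n=0$. Set $a_k=1$ for $k\in\{m_1,\ldots,m_{n-1}\}$, and $a_k=0$ otherwise. Exactly $n-q$ of the numbers $a_1,\ldots,a_{m_q}$ equal $1$, so
\[ \prod_{k=1}^{m_q}(x_p+a_kt)=x_p^{\mu_q}(x_p+t)^{n-q}. \]
Therefore $f=s_\mu(x\,|\,a_1t,a_2t,\ldots)$, and its coefficients $f_k$ are strongly Schur log-concave by Theorem \ref{thm:main}.

Write $G_\lambda^{[i]}G_\lambda^{[j]}-G_\lambda^{[i-1]}G_\lambda^{[j+1]}=\sum_\kappa c_\kappa s_\kappa(x)$, over partitions with at most $n$ parts. Then
\[ f_if_j-f_{i-1}f_{j+1}=\sum_\kappa c_\kappa\,s_{(2L-\kappa_n,\ldots,2L-\kappa_1)}(x). \]
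The Laurent Schur polynomials, indexed by weakly decreasing integer vectors, are linearly independent. Hence every $c_\kappa$ is nonnegative.

\textbf{The functions $g_\lambda^{[k]}$:} By \cite{LP}, the coefficient of $s_\mu$ in $g_\lambda$ counts semistandard tableaux of shape $\lambda/\mu$ whose entries in row $r$ lie in $\{1,\ldots,r-1\}$. Let $w$ be the permutation with Lehmer code $(0^{n-1},\lambda_1,\lambda_2,\ldots)$. It is vexillary, and by \cite{Wachs}, $\Sch_w$ is the generating function of semistandard tableaux of shape $\lambda$ whose entries in row $r$ are at most $n+r-1$. Separating the entries that exceed $n$ gives
\[ \Sch_w(x_1,\ldots,x_n,t,\ldots,t)=\sum_kg_\lambda^{[k]}(x)\,t^k. \]
The left side is a twisted Schubert polynomial, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
For $n=3$ and $\lambda=(2,1)$, we have
\[ G_\lambda(x;t)=s_{21}+(s_{22}+2s_{211})\,t+2s_{221}\,t^2+s_{222}\,t^3. \]
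Inverting the variables gives $f=s_{21}+(s_2+2s_{11})t+2s_1t^2+t^3$. This is the polynomial $s_{21}(x_1+t,x_2+t,x_3+t)$ of Example \ref{ex:21}, with $t$ replaced by $t/2$.
\end{example}

\section{Flag varieties of all types}\label{sec:types}

\subsection{Subvarieties of flag varieties}

We first replace Lemma \ref{lem:degeneracy} by a statement that holds in every type.

\begin{lemma}\label{lem:kleiman}
The class of an irreducible subvariety $Z$ of a flag variety $M=G/P$ is admissible.
\end{lemma}

\begin{proof}
Let $Z$ have codimension $d$, and let $\pi:V\to M$ be given. Consider the closed subscheme
\[ \Gamma=\{(g,v)\in G\times V: g^{-1}\pi(v)\in Z\}. \]
The quotient map $q:G\to M$ is a Zariski locally trivial bundle with connected fiber $P$. So $q^{-1}(Z)$ is a variety, and $\pi$ lifts to a map $s:U\to G$ on small open sets $U\subseteq V$. The map $(g,v)\mapsto(g^{-1}s(v),v)$ identifies $\Gamma|_U$ with $q^{-1}(Z)\times U$. Hence $\Gamma$ is reduced and irreducible, of codimension $d$.

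The fiber of $\Gamma$ over $g\in G$ is $\pi^{-1}(gZ)$. By Kleiman's theorem \cite{Kle}, there is a dense open set $G^\circ\subseteq G$ over which this fiber is empty, or generically reduced of pure codimension $d$. In both cases it represents $\pi^*[Z]$.

Embed $G$ in a projective space, with closure $\overline G$ and hyperplane class $H$. Let $V'$ be the closure of $\Gamma$ in $\overline G\times V$, and let $\rho:V'\to V$ be the projection. A general linear subspace of codimension $\dim G$ meets $\overline G$ transversally in $\deg\overline G$ points, all lying in $G^\circ$. Its preimage in $V'$ is the disjoint union of the fibers over these points. Therefore
\[ \rho_*\big(H^{\dim G}\big)=\deg\overline G\cdot\pi^*[Z], \]
and $H$ is nef on $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
The class $\phi^*[Z]$ is admissible by Lemmas \ref{lem:kleiman} and \ref{lem:closure}. Each Schubert coefficient of a class on $Y$ is its integral over the dual Schubert variety. So the claim follows from Theorem \ref{thm:two}.
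\end{proof}

\subsection{Schur $Q$-functions}

Let $\LG(K)$ be the Lagrangian Grassmannian of $\CC^{2K}$, with tautological subbundle $\mathcal U$. Define $q_k$ by $\sum_kq_kz^k=\prod_p(1+x_pz)/(1-x_pz)$. By \cite{Pra}, there is a ring homomorphism with $q_k\mapsto c_k(\mathcal U^*)$. It sends the functions $Q_\kappa$, for strict partitions $\kappa$ with $\kappa_1\leq K$, to the Schubert classes of $\LG(K)$.

\begin{cor}
Let $\lambda$ be a strict partition, and let $b_1,\ldots,b_r\geq0$. Write
\[ Q_\lambda(b_1t,\ldots,b_rt,x_1,x_2,\ldots)=\sum_if_i\,t^i. \]
Then $(f_i)_{i\geq0}$ is strongly log-concave in the basis of Schur $Q$-functions.
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{thm:main}, we may assume that the $b_k$ are positive integers. Take $N>|\lambda|$ and $K\geq2|\lambda|$. For each $k$, realize $\OO(-b_k)$ as a line subbundle $\ell_k$ of a trivial bundle $W_k$ on $\PP^N$. Then $\ell_k\oplus\ell_k^\perp$ is a Lagrangian subbundle of $W_k\oplus W_k^*$. Its dual $\ell_k^*\oplus W_k/\ell_k$ has total Chern class $(1+b_kh)/(1-b_kh)$.

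The direct sum of $\mathcal U$ with these subbundles defines a morphism $\phi:\LG(K)\times\PP^N\to\LG(K')$, where $K'=K+\sum_k\dim W_k$. It satisfies
\[ \phi^*c(\mathcal U^*)=c(\mathcal U^*)\prod_{k=1}^r\frac{1+b_kh}{1-b_kh}. \]
Hence $\phi$ pulls the Schubert class $Q_\lambda$ back to $\sum_if_ih^i$. Every $Q_\kappa$ occurring in a product $f_if_j$ has $\kappa_1\leq K$, so Theorem \ref{thm:GP} gives the result.
\end{proof}

\section{Final remarks}

Skew skeps come with a counting rule, while our proof does not. For each $\kappa$, it shows that the coefficients of $s_\kappa$ in $s_\lambda^{(k)}s_\lambda^{(m-k)}$ form a symmetric log-concave sequence in $k$. We do not know a combinatorial interpretation of the successive differences. By Example \ref{ex:21}, a model for them would have to change the sum of the two shapes.

Our theorems concern the $2\times2$ minors of the Toeplitz matrix of $(f_i)$. Theorem \ref{thm:main} does not extend to larger minors. For $f=s_2(x,t)$, the $3\times3$ minor $f_1^3-2f_0f_1f_2$ contains $s_3$ with coefficient $-1$. Derived Schur polynomials do not give totally nonnegative Toeplitz matrices either, since $s_2(1+t,t)=1+3t+3t^2$ has non-real roots. We leave open whether their $3\times3$ minors are Schur positive.

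Finally, the proof of Theorem \ref{thm:groth} inverts the variables, which preserves Schur positivity but is not available for Schubert polynomials. One may ask whether the homogeneous components of an arbitrary Grothendieck polynomial, with their signs removed, are Schubert log-concave.

\end{document}
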